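# While Programs on Trees: Anchors, Markers, and Completeness without Variables

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Böhm–Jacopini theorem turns flowcharts into while programs at the price of auxiliary variables, and for uninterpreted actions this price cannot be avoided. We study the question for programs whose only storage is one read-only head walking on a finite word or tree. We prove that every deterministic tree-walking automaton is equivalent to a while program with no variables, no jumps, and no tests beyond the current node. In particular, such programs recognize all regular word languages. The proof stores the state of the automaton in the position of the head. As a consequence, deterministic caterpillar expressions are as expressive as deterministic tree-walking automata, which answers a question of Salomaa, Yu and Zan in a strong form. Finally, we show that the theorem fails if programs must also preserve the map from start nodes to end nodes.

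## 1 Introduction

*Structured programming* rests on a theorem of Böhm and Jacopini [3]: sequencing, **if-then-else** and **while** suffice to express any flowchart. The translation uses auxiliary variables, and a long line of work shows that it must [2, 10, 11, 12]. Recently, ten Cate and Kappé [7] proved that no finite set of regular control flow operations can replace those variables. These results treat actions as uninterpreted symbols. For a concrete machine, whose actions can be undone and whose input can be read again, they leave the question open.

The smallest such machines have one read-only head. On words they are two-way automata, and on trees they are *tree-walking automata* [1]. Brüggemann-Klein and Wood [6] introduced an expression language for the latter, the *caterpillar expressions*, to specify contexts in structured documents. Salomaa, Yu and Zan [16] defined deterministic caterpillar expressions and asked whether deterministic tree-walking automata are strictly more expressive.

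The most demanding form of this question asks for a while program, the kind of expression whose determinism is built into its syntax. Such a program has no state other than its place in the code and the position of the head. Can it recognize everything that a deterministic tree-walking automaton can? Can it even recognize every regular word language? There is reason to doubt it, because a loop has a single exit and so forgets whatever it has computed.

In this paper, we show that the answer to both questions is yes. Where the input is locally irregular, the head can record a state by its distance from a recognizable node. Where the input is periodic, a dedicated loop can cross it. The hardest inputs are long runs of one letter separated by single symbols, since a loop can then stop only on a separator.

**Our contributions.** We obtain three results.

1. Every deterministic tree-walking automaton can be translated into a while program that accepts the same trees (Theorem 2.1). As far as we know, this is new even for words.
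2. Deterministic caterpillar expressions define exactly the languages of deterministic tree-walking automata, and the expressions can be given a one-unambiguous form (Corollary 6.3).
3. The translation cannot be extended from languages to node-to-node queries, even on words (Proposition 6.4).

## 2 While programs on trees

Fix a finite alphabet $\Sigma$. A **tree** $T$ is a finite, non-empty, prefix-closed subset of $\{1,2\}^*$ labelled by $\Sigma$. A node may thus have a first child, a second child, both, or neither. Its **index** is $i$ if it is an $i$-th child, and $0$ if it is the root. Its **type** consists of its label, its index, and which children it has. We write $\Theta$ for the finite set of types.

The **moves** $\uparrow,\downarrow_1,\downarrow_2$ take the head to the parent or to a child, and fail if that node does not exist. **Programs** are generated by the grammar

$$e,f ::= \mathsf{skip}\mid\mathsf{fail}\mid m\mid e;f\mid \textbf{if } b \textbf{ then } e \textbf{ else } f\mid\textbf{while } b \textbf{ do } e,$$

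where $m$ is a move and $b\subseteq\Theta$ tests the type of the current node. This is the syntax of Guarded Kleene Algebra with Tests [18]. We say that a program **terminates** if it reaches its end without failing. It **accepts** $T$ if it terminates when started at the root.

A **deterministic tree-walking automaton**, or just **automaton**, consists of a finite set $Q$, a state $q_0\in Q$, and a map

$$\delta:Q\times\Theta\to\{\mathsf{accept},\mathsf{reject}\}\cup\bigl(Q\times\{\uparrow,\downarrow_1,\downarrow_2\}\bigr).$$

It accepts $T$ if its run from the root in state $q_0$ reaches $\mathsf{accept}$. An impossible move counts as rejection. Every program gives an automaton, with program locations as states. Our main result is the converse.

**Theorem 2.1 (Completeness).** *For every automaton $\mathcal A$, one can construct a program that accepts the same trees.*

A function on nodes is **local** if, for some $R$ independent of the tree, its value depends only on the typed neighbourhood of radius $R$.

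**Lemma 2.2.** *Let $f$ be local, and let a program $e_x$ be given for each value $x$. Some program, started at any node $u$, runs $e_{f(u)}$ from $u$. Its only loops are those of the $e_x$.*

*Proof.* Explore the neighbourhood depth-first, branching on the type of each node, and return to $u$. At each leaf of the resulting decision tree, place the appropriate $e_x$. ∎

We say that this program **learns** $f(u)$ and **continues** with $e_{f(u)}$. A learned value is held only by the branch of the code being executed. It survives any subprogram placed inside that branch, and is lost when an enclosing loop exits or repeats.

To see the difficulty, consider the word $(a^nb)^k$ for large $n$. A loop that crosses a block $a^n$ can learn the parity of $n$ inside its body. But its guard must hold on $a$, so it can stop only on a $b$, and all of these look alike. We therefore have to use the parity before the loop exits.

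The proof proceeds in three stages. Section 3 contracts runs of equal types, and Section 4 shows how to program on the contracted tree. Section 5 finds room in that tree to store states. Section 6 assembles the simulation and derives its consequences. Longer proofs appear in the appendices. From now on, $\mathcal A$ is fixed and $k=|Q|$.

## 3 A coarser tree: anchors and tags

A node is **thin** if it is not the root and has exactly one child. This depends only on its type. A **change** is a thin node whose parent is thin and of a different type.

We select some changes greedily. Go through the thin types in a fixed order. In the round for $\tau$, select every change of type $\tau$ whose parent and child are both unselected so far. An **anchor** is a node that is selected or is not thin. The **segment** of an anchor $w$ is the path strictly between $w$ and the nearest anchor above it. The root has an empty segment.

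**Lemma 3.1.**

1. *Being an anchor is a local property.*
2. *The parent of a thin anchor is a thin non-anchor of a different type.*
3. *Read downwards, the types of a non-empty segment form a word $a^n$ or $a^nb$, with $n\ge1$ and $b\ne a$.*

*Proof.* There are boundedly many rounds and each is local, which gives (1). Adjacent changes have different types, so no round selects both. Hence selected nodes are never adjacent, which gives (2). An unselected change has a selected neighbour. So only the first and last node of a segment can be changes, which gives (3). ∎

The $n$ nodes of type $a$ form the **core** of the segment. Membership in a core is local too.

Next, we summarize what $\mathcal A$ does on part of a tree, following Shepherdson [17]. A **strip** is a subtree with one proper subtree removed. It is joined to the rest of the tree by a top edge and a bottom edge. Its **behavior** is a function

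$$\{\mathsf{top},\mathsf{bottom}\}\times Q\to\bigl(\{\mathsf{top},\mathsf{bottom}\}\times Q\bigr)\cup\{\mathsf{accept},\mathsf{fail}\}.$$

Given the edge and state by which $\mathcal A$ enters, it records how $\mathcal A$ first leaves, or that it accepts first. The value $\mathsf{fail}$ covers rejection and running forever inside the strip.

Two such functions compose by following the run back and forth across the shared edge. This makes them a finite monoid $\mathcal B$, whose unit is the behavior of the empty strip. Fix $M\ge1$ with $x^M=x^{2M}$ for all $x\in\mathcal B$, and put $P=3M$. For $n\ge M$, the power $x^n$ depends only on $x$ and $n\bmod M$.

**Definition 3.2.** A segment is **long** if its core has $n\ge P$ nodes, and **short** otherwise. The **tag** of an anchor consists of its type together with:

- the word of types of its segment, if that is short;
- the type $a$, the type $b$ if present, and the **residue** $n\bmod P$, if it is long.

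The **shape** of a tag is the tag without its residue.

We call a tag long or short according to its segment, and thin if the anchor's type is thin. There are finitely many tags. The shape of an anchor's tag is local, but its residue is not. The tag determines the behavior of the segment.

The **anchor tree** $T^\circ$ has the anchors as nodes, labelled by their tags. An anchor $w$ is the $i$-th child of $u$ in $T^\circ$ if $u$ is the nearest anchor above $w$ and the path from $u$ to $w$ starts with $\downarrow_i$. The tag of $w$ determines $i$, so siblings in $T^\circ$ have different tags. An anchor has an $i$-th child in $T^\circ$ exactly when it has one in $T$.

## 4 Anchors support structured control

We now treat $T^\circ$ as the input. Throughout, programs start on anchors. Any program supplied as a continuation or loop body is assumed to end on an anchor whenever it terminates in that role. The programs we construct then have the same property.

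The basic device lets a loop with guard $\{a\}$, for a thin type $a$, exit at any anchor. Define

$$\mathsf{park}_a=\textbf{if } \{a\}\textbf{ then }\uparrow\textbf{ else }\mathsf{skip}.$$

Let $\mathsf{unpark}$ stay put on an anchor and otherwise move to the only child. By Lemma 3.1(2), $\mathsf{park}_a$ takes an anchor to a node whose type is not $a$, and $\mathsf{unpark}$ takes it back.

**Lemma 4.1 (Crossing).** *Fix a direction in $T^\circ$ and a program $e_\lambda$ for each tag $\lambda$. Some program moves to the neighbouring anchor in that direction and continues with $e_\lambda$, where $\lambda$ is the tag of the lower of the two anchors.*

*Proof.* If the segment to be crossed is short, apply Lemma 2.2. Otherwise, learn its core type $a$, move to the nearest core node, and run

```
while {a} do
  if at least P more core nodes lie ahead then move P steps
  else  learn the number t < P of core nodes ahead;
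        move on to the next anchor, learning the types passed;
        e_λ; park_a
unpark
```

In the **else** branch, the core length is $t+1$ modulo $P$, so $\lambda$ is known. The first branch ends on a core node and the loop repeats. The second ends off type $a$ and the loop exits. ∎

Taking every $e_\lambda=\mathsf{skip}$ gives programs $\Uparrow,\Downarrow_1,\Downarrow_2$ for the moves of $T^\circ$. A function on anchors is **anchor-local** if it depends only on a tagged neighbourhood of bounded radius in $T^\circ$.

**Lemma 4.2.** *A program can learn the value of any anchor-local function, and continue from the same anchor with a program depending on that value.*

*Proof.* Proceed as in Lemma 2.2, with crossings in place of moves. The tag of a non-root anchor is learned by crossing the edge above it. Each further step is placed in the continuation of the previous crossing. ∎

This does not give loops with anchor-local guards, because the learned value is lost before the guard is evaluated. Three restricted kinds of loop will be enough.

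**Lemma 4.3 (Loops).** *The following can be written as programs.*

1. *"While the current tag is $\lambda$, do $e$", for every long tag $\lambda$.*
2. *"While $\varphi$, do $e$", for every local property $\varphi$, provided that all anchors tested have one fixed non-root type.*
3. *For any two distinct tags, suitably named $\lambda$ and $\mu$: "while the current tag is $\lambda$, do $e$", provided that all anchors tested have tag $\lambda$ or $\mu$.*

The last lemma of this section handles the most uniform inputs. For a thin tag $\lambda$, a **$\lambda$-chain** is a maximal path in $T^\circ$ whose nodes all have tag $\lambda$.

**Lemma 4.4 (Chains).** *Let $\lambda$ be a thin tag and $e_0,\dots,e_{M-1}$ programs. Some program, started anywhere on a $\lambda$-chain with $n$ nodes, moves to its top node and continues with $e_{n\bmod M}$. The same holds for its bottom node.*

*Proof sketch.* The difficult case is when $\lambda$ is long. One loop crosses all the cores in steps of $P$, and carries a counter in the offset at which it enters each core. A core with a different residue would corrupt this counter. So the program first visits the anchor above the chain to learn its tag. It then uses offsets for which that particular corruption is detectable. Appendix A gives the details. ∎

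## 5 Stops and registers

In this section, all distances, paths and subtrees refer to $T^\circ$. Put $N=2k+1$. An anchor is **tall** if its subtree has at least $N$ nodes. Assume that the root is tall, so the tall anchors form a tree containing it.

A tall anchor is a **fork** if it has two tall children, and a **tip** if it has none. It is a **link** if it has exactly one tall child and is not the root. The **letter** of a link consists of its tag, which child is tall, and the tagged subtree at its other child, if any.

There are finitely many letters, and the letter of a thin link is determined by its tag. The letter of a link determines the behavior of the strip of $T$ made of its segment, the link itself, and everything below it on the non-tall side.

A **stalk** is a maximal path of links. The **window** of a link is the word of $2N+1$ letters centred on it, provided these all lie on its stalk. A window is **periodic** if it has a period less than $N$.

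We place marks as in Krieger's marker lemma [13]. Go through the non-periodic words of length $2N+1$ in a fixed order. In the round for $W$, mark every link with window $W$ whose distance from all earlier marks on its stalk is at least $N$.

**Definition 5.1.** The **stops** are the root, the forks, the tips and the marked links. A **gap** is a maximal path of unmarked links. Two stops are **adjacent** if the path between them is a gap or is empty.

**Lemma 5.2.** *Being a stop is anchor-local. Distinct marks on a stalk are at distance at least $N$. The word of letters of a gap with at least $2N+1$ nodes has a period less than $N$.*

Stops are sparse enough for each to have $k$ nearby positions of its own.

**Lemma 5.3 (Registers).** *There is an injective map $\mathsf{code}$ from pairs (stop, state) to non-root anchors such that:*

1. *$\mathsf{code}(u,q)$ is a descendant of $u$ at bounded distance;*
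2. *the path from $u$ to $\mathsf{code}(u,q)$ is an anchor-local function of $u$;*
3. *the state $q$ and the path back to $u$ are anchor-local functions of $\mathsf{code}(u,q)$.*

## 6 Completeness

We first show how to travel between stops, and then prove Theorem 2.1. The last two subsections give its consequences and its limits.

### 6.1 Traversing a gap

The behavior of a gap is the product of the behaviors of its letters, from top to bottom. An empty gap has the unit behavior.

**Lemma 6.1.** *Fix a direction in $T^\circ$, and let $u$ be a stop whose neighbour in that direction is tall. Some program, independent of $u$ and $T$, moves from $u$ to the adjacent stop $u'$ in that direction. It continues with a prescribed program depending on the behavior of the gap between them and on the direction leading back from $u'$.*

*Proof sketch.* A short gap is handled by Lemma 4.2. A long gap is periodic, so we need only its length modulo a fixed number. If two different tags recur along it, one can signal "continue" and the other "exit" in a loop from Lemma 4.3(3). Otherwise the gap lies in a chain, and Lemma 4.4 applies. Appendix C gives the details. ∎

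### 6.2 Completeness with respect to automata

*Proof of Theorem 2.1.* If the root of $T^\circ$ is not tall, then $T^\circ$ has fewer than $N$ nodes. The program learns all of it by Lemma 4.2. The tags determine the behaviors of all segments, and hence whether $\mathcal A$ accepts. The program runs $\mathsf{skip}$ or $\mathsf{fail}$ accordingly.

Suppose now that the root is tall. Call a configuration $(u,q)$ of $\mathcal A$ a *checkpoint* if $u$ is a stop. From a checkpoint, the run has one of three outcomes: it reaches a next checkpoint, it accepts first, or it does neither. For each $q$ we construct a program $\mathsf{step}_q$ which, started at a stop $u$,

- ends at $\mathsf{code}(u'',q')$, if the next checkpoint after $(u,q)$ is $(u'',q')$;
- ends at the root, if $\mathcal A$ accepts first;
- fails otherwise.

The program learns the tag of $u$, and so the instruction of $\mathcal A$ at $(u,q)$. There are three cases.

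- If $\mathcal A$ halts or attempts an impossible move, the outcome is known.
- If $\mathcal A$ moves towards a child of $u$ in $T^\circ$ that is not tall, it enters a part of $T$ described by fewer than $N$ tags and containing no stop. The outcome is anchor-local, and any next checkpoint is at $u$.
- Otherwise, $\mathcal A$ moves towards an adjacent stop $u'$. The part of $T$ between $u$ and $u'$ is a strip, made of the gap's strips and the segment of the lower stop. The program moves to $u'$ by Lemma 6.1 and learns the tag of $u'$. It now knows the behavior of this strip, and hence the outcome. If the next checkpoint is at $u$, it returns there by Lemma 6.1.

If the outcome is a checkpoint, the program moves to its code by Lemmas 4.2 and 5.3. If the outcome is acceptance, it runs "**while** not at the root **do** $\uparrow$". In the remaining case it fails. Whenever it terminates, it does so on an anchor, as Section 4 requires.

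The main program is

```
move to code(root, q₀);
while not at the root do
  learn the pair (u, q) coded by the current anchor;
  move to u;
  step_q
```

No code is the root. So at the loop guard, the head stands in turn on the codes of the checkpoints of the run of $\mathcal A$. It stands on the root exactly when $\mathcal A$ has accepted. Thus the program terminates if and only if $\mathcal A$ accepts. Every choice in the construction is made from a finite, computable set, so the construction is effective. ∎

### 6.3 Words and caterpillar expressions

A word with endmarkers is a tree in which only first children occur, and the scanned symbol determines the type. Theorem 2.1 therefore specializes as follows.

**Corollary 6.2.** *Every regular language is recognized by a while program whose only actions move the head left or right, and whose only tests inspect the scanned symbol.*

Caterpillar expressions are regular expressions whose letters are instructions on ordered unranked trees:

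- the moves $\mathit{Up},\mathit{Left},\mathit{Right},\mathit{First},\mathit{Last}$;
- the tests $\mathit{isRoot},\mathit{isFirst},\mathit{isLast},\mathit{isLeaf}$, where the root counts as first and last;
- one test for each label.

An expression accepts a tree if some word of its language can be executed from the root. Two instructions are **exclusive** if they are distinct labels or form one of the pairs

$$\{\mathit{isRoot},\mathit{Up}\},\ \{\mathit{isFirst},\mathit{Left}\},\ \{\mathit{isLast},\mathit{Right}\},\ \{\mathit{isLeaf},\mathit{First}\},\ \{\mathit{isLeaf},\mathit{Last}\}.$$

An expression is **deterministic** if, whenever two words of its language continue a common prefix with different instructions, those instructions are exclusive. A regular expression is **one-unambiguous** [5] if each letter read determines, without lookahead, the occurrence in the expression that it matches.

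**Corollary 6.3.** *Deterministic caterpillar expressions and deterministic tree-walking automata define the same languages of unranked trees. Moreover, the expression can be obtained from a one-unambiguous one by substituting a fixed instruction word for each type test.*

The first sentence also follows directly from Kleene's theorem, using the instruction words of Appendix C, since that notion of determinism constrains only the language of an expression. The second sentence constrains its syntax, and is where Theorem 2.1 is needed.

### 6.4 Incompleteness with respect to queries

An automaton or program also defines a partial map on nodes, sending a start node to the node where it accepts or terminates. Our main loop discards this information by exiting at the root, and in general the loss is unavoidable.

**Proposition 6.4.** *There is an automaton whose map on nodes is not that of any program, even on words over two letters.*

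## 7 Related work

Böhm and Jacopini [3] also treated Turing machines, which can record auxiliary information on their tape. Our programs cannot write. Knuth and Floyd [10] and Ashcroft and Manna [2] showed that flowcharts cannot always be structured without extra state. Kosaraju [11] established a hierarchy of loop constructs, and Kozen and Tseng [12] gave a purely propositional counterexample. The theorem of ten Cate and Kappé [7] extends this to any finite set of regular operations. Theorem 2.1 does not conflict with these results, because our program walks along a different path from the automaton it simulates.

Brüggemann-Klein and Wood [5] showed that one-unambiguous expressions do not capture all regular languages. Corollary 6.3 shows that the restriction costs nothing when the expression may also move backwards and retest the current node. We consider only deterministic automata, which on trees are weaker than nondeterministic ones [4].

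Several of our tools are borrowed. The marking procedure is Krieger's [13], the periodicity argument uses the theorem of Fine and Wilf [8], and behaviors go back to Shepherdson [17]. Encoding states by positions appears in Potthoff's work on transitive closure logic over words [15] and in the study of stateless multihead automata [9]. Recent bounds on generalized star height [14] also cut words into pieces and treat periodic stretches separately. In the logical and algebraic settings, an iteration may use a whole formula or language to decide when to stop. A while loop sees only one node, and Section 4 is what overcomes this restriction.

## 8 Discussion

We have shown that, for recognizing words and trees with one head, while programs are as expressive as arbitrary deterministic finite control. They remain weaker for computing maps on nodes.

Three questions remain. First, we have made no attempt to bound the size of the program, and we do not know how many nested loops are needed. On trees where every node has zero or two children, two suffice. There all segments are empty, so Lemmas 4.1 and 4.2 use no loops, and a traversal uses one loop with a loop-free body.

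Second, our guards are arbitrary sets of types. We do not know whether the theorem survives if each guard may inspect only one component of the type.

Third, our registers rely on the root to orient the tree. It would be interesting to know on which classes of graphs the position of a head can replace finite state.

## A Detailed proofs for Section 4: Anchors support structured control

*Proof of Lemma 4.3.* (1) Let $\lambda$ have core type $a$ and residue $r$. An anchor whose tag has the shape of $\lambda$ is an $i$-th child in $T^\circ$, for a fixed $i$. Let $\mathsf{enter}$ move to the lowest node of the current anchor's core if its tag has the shape of $\lambda$, and run $\mathsf{park}_a$ otherwise. This is a local case distinction. The program is

```
enter;
while {a} do
  if at least P core nodes lie above then move up P steps
  else  learn the number t < P of core nodes above;
        if t + 1 ≡ r (mod P)
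        then (move up to the next anchor; ⇓_i; e; enter)
        else (move up to the next anchor; ⇓_i; park_a)
unpark
```

Suppose $\mathsf{enter}$ is run at an anchor $w$. If the shape is wrong, the loop exits and $\mathsf{unpark}$ returns to $w$. Otherwise the loop climbs the core of $w$ and learns its residue $t+1$. The move $\Downarrow_i$ returns to $w$, and it runs inside the branch that holds $t$. The program then runs $e$ and starts the next test if the tag is $\lambda$, and exits at $w$ if it is not.

(2) Let $\tau$ be the common type. Suppose $\tau$ has two children. Let $\mathsf{sig}$ run $\downarrow_1$ if $\varphi$ holds and $\downarrow_2$ otherwise. Take

$$\mathsf{sig};\ (\textbf{while}\ \text{the index is }1\ \textbf{do}\ (\uparrow;e;\mathsf{sig}));\ \uparrow.$$

Otherwise $\tau$ is thin or has no children. In both cases, the parent of an anchor of type $\tau$ has a different type. Let $\mathsf{sig}$ stay put if $\varphi$ holds and run $\uparrow$ otherwise. With $i$ the index of $\tau$, take

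$$\mathsf{sig};\ (\textbf{while}\ \{\tau\}\ \textbf{do}\ (e;\mathsf{sig}));\ \downarrow_i.$$

(3) If one of the tags is long, call it $\lambda$ and use (1). Suppose both are short. If their types differ, use the type of $\lambda$ as the guard. If their types agree, this is not a root type, since a root's tag is determined by its type. Having the short tag $\lambda$ is local, so (2) applies. ∎

*Proof of Lemma 4.4.* Write the chain as $w_1,\dots,w_n$ from top to bottom. Let $w_0$ be the parent of $w_1$ in $T^\circ$ and $w_{n+1}$ the only child of $w_n$. Neither has tag $\lambda$. The tag $\lambda$ determines the downward move from $w_i$ to $w_{i+1}$ for $0\le i\le n$.

**Short tags.** On the chain, the properties "the parent in $T^\circ$ has tag $\lambda$" and "the next $j$ anchors below have tag $\lambda$" are local, for fixed $j$. All chain nodes have the same type. So Lemma 4.3(2) gives programs $\mathsf{top}$ and $\mathsf{bottom}$ that move to $w_1$ and $w_n$.

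Run $\mathsf{top}$. Then, while the next $M$ anchors below have tag $\lambda$, move down $M$ anchors. Fewer than $M$ chain nodes now lie below. Learn their number, which determines $n\bmod M$. Continue with $\mathsf{top}$ or $\mathsf{bottom}$, followed by $e_{n\bmod M}$.

**Long tags.** Let $\lambda$ have core type $a$ and residue $r$. By Lemma 4.3(1), we can move up, or down, while the tag is $\lambda$, and then take one step back. This again gives programs $\mathsf{top}$ and $\mathsf{bottom}$.

The program moves to $w_0$ and learns its tag $\mu$ by Lemma 4.2. In the continuation, it moves to $w_n$ and runs a program $\mathsf{count}_\mu$, which we now define.

If $\mu$ has the shape of $\lambda$, its residue is $r+d$ with $d\not\equiv0\pmod P$. Otherwise put $d=1$. Choose distinct $s_0,\dots,s_{M-1}\in\{0,\dots,P-1\}$ such that $s_i-s_j\not\equiv d\pmod P$ for all $i,j$. A greedy choice works, because each chosen $s$ rules out only $s$ and $s\pm d$, and $P=3M$. The $2M$ residues

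$$r-s_j\quad\text{and}\quad r+d-s_j\qquad(0\le j<M)\tag{$*$}$$

are then pairwise distinct modulo $P$.

For $0\le j<M$, define two programs.

- $\mathsf{finish}_j$ starts at $w_0$, moves to the required end of the chain, and runs $e_j;\mathsf{park}_a$.
- $\mathsf{load}_j$ starts at some $w_i$ with $0\le i\le n$. If the shape there differs from that of $\lambda$, then $i=0$ and it runs $\mathsf{finish}_j$. Otherwise it moves to the core node $s_j$ steps above the lowest one. This node exists because the core has at least $P$ nodes.

Then $\mathsf{count}_\mu$ is

```
load_0;
while {a} do
  if at least P core nodes lie above then move up P steps
  else  learn the number t < P of core nodes above;
        if t + 1 ≡ r − s_j for some j:
            move up to the next anchor; load_(j+1 mod M)
        if instead t + 1 ≡ r + d − s_j for some j:
            move up to the next anchor; cross back down; finish_j
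        otherwise: fail
unpark
```

We claim that whenever $\mathsf{load}_j$ is run at $w_i$, we have $j\equiv n-i\pmod M$. This holds at the start. Suppose $\mathsf{load}_j$ enters a core of length $\ell$. When the loop reaches its **else** branch, $t+1\equiv\ell-s_j\pmod P$.

If $i\ge1$, then $\ell\equiv r$. By the distinctness in $(*)$, the first case is taken with the correct $j$, and $\mathsf{load}_{j+1\bmod M}$ is run at $w_{i-1}$. This preserves the claim.

If $i=0$, then $\ell\equiv r+d$. The second case is taken with the correct $j$. The crossing back down, in the direction given by the shape of $\lambda$, returns to $w_0$.

Hence $\mathsf{finish}_j$ is eventually run at $w_0$ with $j\equiv n\pmod M$. If it terminates, the head is off type $a$. The loop exits, and $\mathsf{unpark}$ restores the anchor where $e_j$ ended. ∎

## B Detailed proofs for Section 5: Stops and registers

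We use the theorem of Fine and Wilf [8] in the following form: a word of length at least $p+p'$ with periods $p$ and $p'$ has period $\gcd(p,p')$.

*Proof of Lemma 5.2.* Tallness, letters and windows are anchor-local. There are boundedly many marking rounds, each looking a bounded distance. So being a stop is anchor-local.

If two links of a stalk at distance $p$ have the same window, that window has period $p$. Links marked in the same round are therefore at distance at least $N$. For different rounds, this holds by construction.

Let $c_1\cdots c_n$ be the word of a gap, with $n\ge2N+1$. The centre of any window inside the gap is at distance more than $N$ from every mark on its stalk. Since that centre was not marked, the window is periodic.

Let $p<N$ be a period of the first window. Suppose that $c_1\cdots c_j$ has period $p$, where $2N+1\le j<n$. The window ending at $c_{j+1}$ has a period $p'<N$. Its first $2N$ letters have periods $p$ and $p'$, and hence period $\gcd(p,p')$. Therefore

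$$c_{j+1}=c_{j+1-p'}=c_{j+1-p}.$$

By induction, the whole word has period $p$. ∎

*Proof of Lemma 5.3.* The *trail* of a tall anchor $s$ is the path $s=s_0,s_1,\dots$ that repeatedly takes the leftmost tall child until it reaches a tip. A *head* is the root or the second child of a fork. The trails of the heads partition the tall anchors.

A tip has at least $2k$ proper descendants, none of them tall. List the first $2k$ in breadth-first order, and split them into two *blocks* of $k$. Blocks of different tips are disjoint.

We assign lists of $k$ anchors as follows.

- A non-root tip receives its first block.
- A marked link $u$ receives $u_1,\dots,u_k$ from its trail. These exist because $u$ has a window.
- For a head $h$, take $h_1,\dots,h_k$ if its trail is that long, and otherwise the second block of the tip ending its trail. If $h$ is the root, the root receives this list. Otherwise the parent fork of $h$ receives it, unless that fork is the root.

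Every stop receives exactly one list, and no list contains the root.

The lists are disjoint. Each block is used at most once, and lists of tall anchors on the trails of different heads cannot meet. So consider the trail of one head. A marked link on it has $N$ links directly above and below it on its stalk. It is therefore at distance at least $N$ from the head. It is also at distance at least $N$ from every other mark on the trail, by Lemma 5.2 if they share a stalk and by the previous observation if they do not. Since $k<N$, the lists on this trail do not overlap.

Enumerate $Q$, and let $\mathsf{code}(u,q)$ be the entry for $q$ in the list of $u$. It lies at most $3k+1$ steps below $u$, and the list is anchor-local. To decode, inspect the lists of the stops at most $3k+1$ steps above the current anchor. ∎

## C Detailed proofs for Section 6: Completeness

*Proof of Lemma 6.1.* All moves and distances here refer to $T^\circ$. Number the nodes of the gap $g_1,\dots,g_n$ in the direction of travel. By Lemma 4.2, the program learns whether $n\le(M+2)N$. If so, it learns the whole gap and the path to $u'$, and we are done.

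Otherwise, it learns the first $(M+2)N$ letters and their least period $p$. By Lemma 5.2, the whole gap has a period $p'<N$. By Fine and Wilf, $p$ divides $p'$, so the gap has period $p$.

Put $D=pM$. Since $n\ge D$, the behavior of the gap is determined by its first $p$ letters and $n\bmod D$. The first $p$ letters also tell the program which of the following cases holds.

**Case 1: the gap nodes do not all have the same thin tag.** Among $g_{N+1},\dots,g_{N+p}$ and their children, there are two anchors with different tags. Indeed, if these $p$ nodes share a tag, it is not thin. Each then has two children, and siblings have different tags.

Name the two tags $\lambda$ and $\mu$ as in Lemma 4.3(3). Let $\xi$ and $\eta$ be the sequences of moves from $g_{N+1}$ to the corresponding anchors, and $\xi^{-1},\eta^{-1}$ the sequences leading back. By periodicity, these sequences work in the same way at every $g_i$ with

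$$i\equiv N+1\pmod p\quad\text{and}\quad N<i\le n-N.$$

Let $\mathsf{probe}$ run $\xi$ if at least $D+N$ gap nodes lie ahead, and $\eta$ otherwise. This test is anchor-local. Run

```
move to g_(N+1); probe;
while the tag is λ do (ξ⁻¹; advance D gap nodes; probe);
η⁻¹
```

Every anchor tested has tag $\lambda$ or $\mu$, so Lemma 4.3(3) applies. The program ends at a node $g_i$ with $i\equiv N+1\pmod D$ and $N\le n-i<D+N$. It now learns $n-i$ and the path to $u'$. These give $n\bmod D$ and the direction back, so it can move to $u'$ and continue as prescribed.

**Case 2: all gap nodes have the same thin tag $\lambda$.** Then $p=1$, $D=M$, and the gap lies in a $\lambda$-chain.

We claim that the chain extends at most $N$ nodes beyond either end of the gap. Suppose the stop at one end has tag $\lambda$. Being thin, it is a tip or a marked link.

- A thin tip has at most $N$ nodes in its subtree, because its only child is not tall.
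- The window of a marked link is not constant. Its centre and the $N$ links on the side of the gap have tag $\lambda$, and so have the same letter. Hence one of the $N$ links on the other side has a different tag.

This proves the claim.

At $u$, the program learns the number $x\le N$ of chain nodes preceding the gap. It moves to $g_1$, and then by Lemma 4.4 to the far end of the chain, learning the chain's length $\ell$ modulo $M$.

Let $y\le N$ be the number of chain nodes following the gap. The program walks back $N$ steps, arriving at $g_{n-N+y}$. From there it learns its distance $N-y$ from the end of the gap, and the path to $u'$. It now knows $n\equiv\ell-x-y\pmod M$, so it can move to $u'$ and continue as prescribed. ∎

*Proof of Corollary 6.3.* Given a deterministic expression, take a deterministic finite automaton for its language and delete the states from which no final state is reachable. In each remaining state, at most one outgoing instruction can succeed at any node. A tree-walking automaton can follow that instruction and accept on reaching a final state.

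Conversely, encode an unranked tree by letting $\downarrow_1$ go to the first child and $\downarrow_2$ to the next sibling. An automaton on unranked trees is simulated by one on encodings, which walks along siblings to perform $\mathit{Up}$ and $\mathit{Last}$. Theorem 2.1 then gives an equivalent program.

For each type $\theta$ that occurs in encodings, let $c_\theta$ be its label followed by the appropriate alternative from each of

$$\mathit{isLeaf}\mid\mathit{First}\,\mathit{Up},\qquad \mathit{isLast}\mid\mathit{Right}\,\mathit{Left},\qquad \mathit{Left}\,\mathit{Right}\mid\mathit{isFirst}\,\mathit{isRoot}\mid\mathit{isFirst}\,\mathit{Up}\,\mathit{First}.$$

The word $c_\theta$ can be executed exactly at nodes of type $\theta$, and it returns to its start. Write $C_b$ for the sum of the $c_\theta$ with $\theta\in b$, and $\bar b$ for the complement of $b$.

Translate $\mathsf{skip}$, $\mathsf{fail}$, $\downarrow_1$, $\downarrow_2$ and $\uparrow$ as $\varepsilon$, $\emptyset$, $\mathit{First}$, $\mathit{Right}$ and $\mathit{Left}+\mathit{isFirst}\,\mathit{Up}$. If $e$ and $f$ translate to $E$ and $F$, translate their sequence, conditional and loop as

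$$EF,\qquad C_bE+C_{\bar b}F,\qquad (C_bE)^*C_{\bar b}.$$

The resulting expression accepts the same trees as the program.

Any two distinct words $c_\theta$ first differ at a pair of exclusive instructions, and neither is a prefix of the other. The same is true of the words translating a move. Comparing words factor by factor shows that all three constructions preserve this property. Hence the expression is deterministic.

Finally, regard each $c_\theta$ as a single letter. Every choice in the expression is then between alternatives that begin with different letters, so it is one-unambiguous. ∎

*Proof of Proposition 6.4.* Consider the words $(a^nb)^ma$ with $n\ge2$, as trees with only first children. From a node labelled $b$, the query stays put if $n$ is even and moves down one step if $n$ is odd. An automaton computes this by walking up through the preceding block and back. Suppose that a program $e$ computes it too.

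Runs of $e$ from different $b$-nodes end at different nodes. So no two of them share a configuration, that is, a program location together with a node. Only boundedly many configurations lie on the root or the leaf. For each $n$, if $m$ is large, some run therefore avoids both.

This run is also a run on the two-way infinite word of period $a^nb$. Number its positions so that the letters $b$ are at the multiples of $n+1$. This word has just two types, which we call $a$ and $b$.

Let $|f|$ be the number of occurrences of moves in a program $f$. We claim that for every $f$ and every integer $o$, there is an integer $o_f$ with $|o_f|\le|o|+|f|$ and the following property. For all $n>|o|+|f|$, if $f$ starts at a position congruent to $o$ modulo $n+1$ and terminates, then it ends at a position congruent to $o_f$.

The proof is by induction on $f$. The cases of $\mathsf{skip}$, $\mathsf{fail}$, moves and sequencing are immediate. For a conditional, the start node has type $b$ exactly when $o=0$, so the branch taken does not depend on $n$. For a loop with body $g$, there are three cases.

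- If the guard holds on $a$, the loop can terminate only on $b$. Take $o_f=0$.
- If the guard fails on $a$ and also fails at the start, take $o_f=o$.
- Otherwise the guard holds only on $b$, and $o=0$. If $0_g\ne0$, the loop can terminate only after exactly one iteration. If $0_g=0$, it never terminates. Take $o_f=0_g$.

Apply the claim to $e$ with $o=0$. A large even $n$ forces $0_e=0$, and a large odd $n$ forces $0_e=1$. This is a contradiction. ∎
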